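\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Perf}{\op{Perf}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\RHom}{\op{RHom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\End}{\op{End}}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\Bun}{\op{Bun}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Db}{\op{D}^{\op{b}}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\W}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
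\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\numberwithin{equation}{section}

\title[Wall crossing on ruled surfaces]{Wall crossing for sheaves of arbitrary rank on commutative and noncommutative ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\begin{abstract}
We construct a semi-orthogonal decomposition, in every rank, for the moduli stack of torsion-free sheaves on a ruled surface that are trivial on the generic fiber. Each piece is the category of a product of symmetric powers of the base curve with the stack of vector bundles on that curve. This categorifies a formula of Yoshioka and Mozgovoy. The argument applies to all noncommutative ruled surfaces. In particular, the Hilbert scheme of points on every noncommutative Hirzebruch surface has a full exceptional collection.
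\end{abstract}

\maketitle

\section{Introduction}

From which simpler categories is the derived category of a moduli space of sheaves on a surface assembled? Wall crossing gives a relative answer. For rank two sheaves on rational surfaces, Ballard \cite{Bal} showed that a change of polarization adds or removes derived categories of products of Hilbert schemes. On a ruled surface one can move the polarization all the way to the fiber class. In that limit the semi-stable sheaves are those whose restriction to the generic fiber is a twist of a trivial bundle, and there are no more walls in the ample cone to cross.

This paper decomposes the moduli stack that appears in the limit, in every rank and genus. We allow the surface to be any noncommutative ruled surface in the sense of Van den Bergh \cite{VdB}. Such a surface has two base curves $C_0$ and $C_1$, which coincide in the commutative case. We write $C_j$ for $C_0$ or $C_1$ according to the parity of $j$, and $C^{(k)}$ for the $k$-th symmetric power of a curve $C$. The ground field is $\C$.

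\begin{introtheorem}[Theorem~\ref{theorem: main}] \label{theorem: intro stack}
Let $S$ be a ruled surface, commutative or not, and let $r\geq1$. Let $\cM(r,d,n)$ be the stack of torsion-free sheaves of rank $r$ on $S$ that are trivial on the generic fiber, with $c_1$ numerically equal to $d$ fibers and with $c_2=n$. Then $\cM(r,d,n)$ is smooth and there is a semi-orthogonal decomposition
\[
\Perf\cM(r,d,n)=\Big\langle \Perf\Big(\Bun_{r,d-|\mathbf k|}(C_0)\times\prod_{j=1}^{n}\prod_{i=1}^{2r}C_j^{(k_{ij})}\Big)\Big\rangle_{\mathbf k}.
\]
Here $\mathbf k=(k_{ij})$ runs over the arrays of non-negative integers with $\sum jk_{ij}=n$, and $|\mathbf k|=\sum k_{ij}$.
\end{introtheorem}

The noncommutative meaning of the terms is recalled in Definition~\ref{definition: moduli}. We use perfect complexes because the stacks are not quasi-compact when $r\geq2$. For commutative $S$, the motivic classes of these stacks were computed by Yoshioka \cite{Yos} in rank two and by Mozgovoy \cite{Moz} in general. Their generating series in $n$ is
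\begin{equation}\label{equation: Mozgovoy}
[\Bun_r(C)]\cdot\prod_{j\geq1}\prod_{i=-r}^{r-1}Z_C(\mathbb L^{rj+i}t^j),\qquad Z_C(t)=\sum_k[C^{(k)}]t^k.
\end{equation}
Theorem~\ref{theorem: intro stack} has one piece for each term of the expanded product.

In rank one the stack is a $\Gm$-gerbe over a smooth space $M(d,n)$. For commutative $S$ this space is $\op{Pic}^d(C)\times\op{Hilb}^n(S)$. When $C_0\cong C_1\cong\mathbb P^1$, that is, for noncommutative Hirzebruch surfaces, it is the deformed Hilbert scheme studied by Rains \cite{Rai}, following Nevins and Stafford \cite{NS} in the case of planes.

\begin{introtheorem}[Corollary~\ref{corollary: Hilb}] \label{theorem: intro Hilb}
For every ruled surface, commutative or not, there is a semi-orthogonal decomposition
\[
\Db(M(d,n))=\Big\langle \Db\Big(\op{Pic}^{d-|\mathbf k|}(C_0)\times\prod_{j=1}^n C_j^{(k_{1j})}\times C_j^{(k_{2j})}\Big)\Big\rangle_{\sum j(k_{1j}+k_{2j})=n}.
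\]
In particular, the Hilbert scheme of $n$ points on any noncommutative Hirzebruch surface has a full exceptional collection. Its length is the coefficient of $t^n$ in $\prod_{j\geq1}(1-t^j)^{-4}$.
\end{introtheorem}

For commutative surfaces, a decomposition as in Theorem~\ref{theorem: intro Hilb} follows from the derived McKay correspondence \cite{BKR,Hai} combined with \cite{KS,KosSym,PVdB}, and the resulting exceptional collections extend to sufficiently small deformations. That route starts from the product $S^n$, which is not a variety when $S$ is noncommutative. Our proof covers all values of the parameters, and it does not use Haiman's theorem.

The idea is to cross walls defined by sheaves supported on fibers. A sheaf $E$ on $S$ is determined by any two consecutive direct images $\mathbf R\pi_*E(m-1)$ and $\mathbf R\pi_*E(m)$, together with a map between them. Asking both to be vector bundles defines a stack $\cX_m$. For $m=0$ we get vector bundles on the base, and for $m\geq n$ we get $\cM$. The passage from $m$ to $m+1$ is a reflection functor \cite{BGP}. We show that it is also a wall crossing, which contributes the $j=m+1$ factor of \eqref{equation: Mozgovoy}. The stabilizers on these walls are general linear groups of unbounded rank, so the walls are not elementary in the sense of \cite{Bal}.

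The chain $\cX_m$ is modeled on the perverse coherent sheaves of Nakajima and Yoshioka \cite{NY}, which Koseki \cite{Kos} used to prove a categorical blow-up formula. The local form of each wall is the framed one-loop quiver, whose decomposition is due to Toda \cite{Toda} and rests on the theory of windows \cite{Tel,HL,BFK,SVdB,HLS}. Section~\ref{section: general} recalls Toda's argument in the form we need, and then globalizes it without a quotient presentation or a good moduli space. Section~\ref{section: surfaces} constructs the walls. For other recent results on moduli in arbitrary rank, see \cite{BPT,Kru}.

We fall short of one natural goal. For $r\geq2$ and a polarization close to the fiber class, the Gieseker semi-stable sheaves form an open substack of $\cM(r,d,n)$. One would like a complete decomposition of that substack, and a full exceptional collection on the moduli space when $S$ is rational and the space is fine. Our decomposition does not simply restrict to open substacks, and we do not prove this.

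\section{Semi-orthogonal decompositions and generic quotients}\label{section: general}

Functors between derived categories, and all base changes, are derived. We freely use descent, base change and the projection formula for quasi-coherent complexes in characteristic zero \cite{BZFN}. In a decomposition $\langle\mathcal A_1,\ldots,\mathcal A_s\rangle$ there are no morphisms from right to left. Throughout this section, fix integers $a>b\geq0$.

\subsection{Truncating weights for a framed endomorphism}

The results of this subsection are essentially those of \cite{Toda}. We give proofs because we need explicit adjoints, arbitrary base change, and an intrinsic description of the windows.

Let $A$, $B$ and $V$ be vector spaces of dimensions $a$, $b$ and $k$. Set
\[
Y_k=\End(V)\oplus\Hom(A,V)\oplus\Hom(V,B),\qquad \cY_k=[Y_k/\GL_k],
\]
and let $N_k=\Spec\C[Y_k]^{\GL_k}$. We write points of $Y_k$ as $(x,\alpha,\beta)$. Let $\cY_k^+$ be the open substack where $\alpha(A)$ generates $V$ under $x$. Let $\cY_k^-$ be the open substack where $\ker\beta$ contains no nonzero $x$-stable subspace.

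For $0\leq l\leq k$, let $\cT_l=[\End(\C^l)/\GL_l]$. Let $\cH_l$ parametrize points of $\cY_k$ together with an $x$-stable subspace $V'\subseteq\ker\beta$ of dimension $l$, and put $V''=V/V'$. We have maps over $N_k$
\begin{equation}\label{equation: Hall}
\cY_k\xleftarrow{\ p\ }\cH_l\xrightarrow{\ q\ }\cT_l\times\cY_{k-l}\xrightarrow{\ c\ }\A^l\times\cY_{k-l},
\end{equation}
where $q$ records $V'$ and $V''$, and $c$ takes the characteristic polynomial of $x|_{V'}$. Direct sum gives a section of $q$. Its composite with $p$ is denoted $\iota_l:\cT_l\times\cY_{k-l}\to\cY_k$.

\emph{All statements below are made after base change along an arbitrary morphism from a derived affine scheme to $N_k$.} We omit the base change from the notation. Note that $\A^l\times\cY_{k-l}$ is then a base change of $\cY_{k-l}$ of the same kind. The bundles $V_\mu$ attached to dominant weights $\mu=(\mu_1\geq\dots\geq\mu_k)$ generate $\Perf\cY_k$ and $\Perf\cY_k^\pm$ as thick subcategories. They are pulled back from the original stacks, so computations with them can be made before base change.

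\begin{definition}
The \textbf{window} $\W[u,v]\subseteq\Perf\cY_k$ is the thick subcategory generated by the $V_\mu$ with $u\leq\mu_i\leq v$ for all $i$. For $k=0$ it is the whole category. For a given $u$, define
\[
\Upsilon_l(F)=p_*q^*\big((\det V')^{u}\otimes c^*F\big),\qquad \tau_l(E)=c_*\big((\det V')^{-u}\otimes\iota_l^*E\big).
\]
\end{definition}

By the \textbf{weights} of a complex on $\cT_l\times\cY_{k-l}$ we mean its weights for the scalar automorphisms of $V'$.

\begin{lemma}\label{lemma: adjoint}
Let $E\in\W[u,v]$. Then $\tau_lE\in\W[u,v]$, and the part of $\iota_l^*E$ of weight $lu$ is $(\det V')^u\otimes c^*\tau_lE$. Restriction to the section of $q$ gives an isomorphism
\begin{equation}\label{equation: adjoint}
c_*q_*\big(p^*E^\vee\otimes(\det V')^u\big)\xrightarrow{\ \sim\ }(\tau_lE)^\vee.
\end{equation}
Consequently $\RHom(E,\Upsilon_lF)\cong\RHom(\tau_lE,F)$.
\end{lemma}

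\begin{proof}
We may take $E=V_\mu$. The bundle $V_\mu\otimes(\det V)^{-u}$ is a polynomial Schur functor of $V'\oplus V''$. Its weights are non-negative, and its part of weight zero is the same Schur functor of $V''$. Since $c_*\cO=\cO$ and $c_*$ kills nonzero weights, we get
\begin{equation}\label{equation: tau}
\tau_lV_\mu=\begin{cases}V''_{(\mu_1,\ldots,\mu_{k-l})}&\text{if at least $l$ entries of $\mu$ equal $u$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This proves the first two claims.

The functor $q_*$ is computed by tensoring with the functions on $\Hom(V''\oplus A,V')$ and taking the Chevalley--Eilenberg complex of the Lie algebra $\Hom(V'',V')$. Non-constant homogeneous functions, and cochains of positive degree, have negative weights. The weights of $E^\vee\otimes(\det V')^u$ are non-positive. So only constants contribute in weight zero, which gives \eqref{equation: adjoint}. The last statement follows from the projection formula.
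\end{proof}

We will use the following standard computation twice; see \cite{SVdB,HLS}. Let $V'\subseteq V$ and $V''$ be the tautological bundles on a Grassmannian $\op{Gr}$ of $V$. We list the weights of $V''$ before those of $V'$, so that the weights of $V'\otimes V''^\vee$ are negative roots. Let $Z\subseteq Y_k\times\op{Gr}$ be the zero locus of a regular equivariant section of the dual of $(V'\otimes V''^\vee)\oplus P$, with $P$ a homogeneous bundle. Let $\nu$ be a dominant weight of $\GL_k$. Let $K$ be the direct image on $\cY_k$ of the restriction to $Z$ of the irreducible homogeneous bundle of weight $\nu$.

The Koszul resolution and the Borel--Weil--Bott theorem on the full flag variety describe the cone of the natural map $V_\nu\to K$. It is an iterated extension of shifts of bundles $V_\mu$ with
\begin{equation}\label{equation: BWB}
\mu+\rho=w(\nu+\sigma_1+\sigma_2+\rho).
\end{equation}
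Here $\rho$ is half the sum of the positive roots and $w$ is a permutation. The terms $\sigma_1$ and $\sigma_2$ are sums over subcollections of the weights of $V'\otimes V''^\vee$ and of $P$, not both empty. As $\sigma_1$ is a sum of distinct negative roots, we have $w(\rho+\sigma_1)\leq\rho$ in the dominance order. Hence
\begin{equation}\label{equation: dominance}
\mu\leq w(\nu+\sigma_2).
\end{equation}
In particular, the dominant weight $\mu$ lies in the convex hull of the permutations of $\nu+\sigma_2$.

\begin{lemma}\label{lemma: local SOD}
Suppose $v-u\geq b$, and let $F\in\W[u+1,v]$ on $\A^l\times\cY_{k-l}$. Then $\Upsilon_lF\in\W[u,v]$, the counit $\tau_l\Upsilon_lF\to F$ is an isomorphism, and $\tau_{l'}\Upsilon_lF=0$ for $l'>l$. There is a semi-orthogonal decomposition
\[
\W[u,v]=\big\langle\Upsilon_k\W[u+1,v],\ \ldots,\ \Upsilon_1\W[u+1,v],\ \W[u+1,v]\big\rangle.
\]
\end{lemma}

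\begin{proof}
Take $F=V''_\chi$. Apply the computation above with $P=V'\otimes B^\vee$ and $\nu=(\chi,u,\ldots,u)$, so that $K=\Upsilon_lF$. The weight $\sigma_2$ adds a number between $0$ and $b$ to each of the last $l$ entries. So every $\mu$ in \eqref{equation: BWB} has entries in $[u,v]$.

We claim that each such $\mu$ has fewer than $l$ entries equal to $u$. If not, \eqref{equation: dominance} shows that the last $l$ entries of $w(\nu+\sigma_2)$ sum to at most $lu$. The entries of $\chi$ exceed $u$, so $\sigma_2=0$ and $w$ preserves the last $l$ positions. Summing these positions in \eqref{equation: BWB} then gives $\sigma_1=0$, because each root in $\sigma_1$ contributes $1$. This is a contradiction.

By \eqref{equation: tau}, the map $V_\nu\to\Upsilon_lF$ therefore becomes an isomorphism after applying $\tau_{l'}$, for any $l'\geq l$. This map is adjoint to the identification $\tau_lV_\nu=F$. The statements about $\tau_{l'}\Upsilon_l$ follow. With Lemma~\ref{lemma: adjoint}, they give full faithfulness and semi-orthogonality. The claim also shows, by induction on the number of entries equal to $u$, that the listed subcategories generate every $V_\nu$ in $\W[u,v]$.
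\end{proof}

It follows that if $E\in\W[u,v]$ and $\tau_{l'}E=0$ for all $l'>l$, then $\tau_lE\in\W[u+1,v]$. Indeed, the first nonzero component of $E$, say of index $l_0$, is $\Upsilon_{l_0}\tau_{l_0}E$.

\begin{lemma}\label{lemma: intrinsic}
Suppose $k\geq1$ and $v-u+1\geq b$. A perfect complex $E$ on $\cY_k$ lies in $\W[u,v]$ if and only if the weights of $\iota_1^*E$ lie in $[u,v]$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose it holds, and choose $u'\leq u$ and $v'\geq v$ with $E\in\W[u',v']$. Assume $u'<u$, so that $v'-u'\geq b$, and form the functors $\tau_l$ for $u'$.

Let $l\geq1$. Every geometric point of $\A^l\times\cY_{k-l}$ lifts to a point of $\cT_l\times\cY_{k-l}$ at which $x|_{V'}$ is diagonal. There the torus $\Gm^l$ acts on the derived fiber of $E$, and each factor acts with weights at least $u$. So the weight $lu'$ does not occur. By Lemma~\ref{lemma: adjoint}, all fibers of the perfect complex $\tau_lE$ vanish, so $\tau_lE=0$. Lemma~\ref{lemma: local SOD} now gives $E\in\W[u'+1,v']$.

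Repeating this, we get $E\in\W[u,v']$. The same argument for $E^\vee$ lowers $v'$ to $v$.
\end{proof}

\begin{lemma}\label{lemma: equivalences}
For every $u$, restriction gives equivalences
\[
\W[u,u+a-1]\cong\Perf\cY_k^+,\qquad \W[u,u+b-1]\cong\Perf\cY_k^-.
\]
\end{lemma}

\begin{proof}
We may assume $k\geq1$ and $u=0$. If $b=0$, both sides of the second equivalence vanish. Otherwise it follows by transposition from the proof of the first, which does not use the inequality $a>b$.

For full faithfulness we use the quantization theorem \cite{Tel,HL}. It says that an equivariant vector bundle has the same cohomology on a smooth quotient stack and on its semi-stable locus, provided that on the center of each Kempf--Ness stratum its weights are less than the weight of the determinant of the conormal bundle. Here $\cY^+_k$ is the semi-stable locus for the determinant character. The strata are indexed by the codimension $l\geq1$ of the subspace generated by $\alpha(A)$, and the cocharacter scales a complementary subspace. The contributions of $\End(V)$ and of the Lie algebra cancel, so the conormal determinant has weight $la$. If $\mu$ and $\nu$ have entries in $[0,a-1]$, the weights of $V_\mu^\vee\otimes V_\nu$ have absolute value at most $l(a-1)$. So the theorem applies.

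For generation, let $\|\nu\|$ be the Euclidean distance from $\nu$ to $\frac{a-1}2(1,\ldots,1)$. It suffices to show that if $\nu\notin[0,a-1]^k$, then on $\cY^+_k$ the bundle $V_\nu$ is generated by the $V_\mu$ with $\|\mu\|<\|\nu\|$. Using the duality $E\mapsto E^\vee\otimes(\det V)^{a-1}$, we may assume $\nu_1\geq a$.

Let $l$ be the multiplicity of $\nu_1$ in $\nu$. Apply the computation above to the locus of $x$-stable subspaces $V'\supseteq\alpha(A)$ of codimension $l$, so that $P=A\otimes V''^\vee$. The complex $K$ vanishes on $\cY_k^+$, so we need only check that $\|\mu\|<\|\nu\|$ for each $\mu$ in \eqref{equation: BWB}.

The weight $\sigma_2$ subtracts a number between $0$ and $a$ from each of the first $l$ entries. If $\sigma_2\neq0$, then $\|\mu\|\leq\|\nu+\sigma_2\|<\|\nu\|$. If $\sigma_2=0$, strict convexity gives $\|\mu\|<\|\nu\|$ unless $\mu=\nu$. But $\mu=\nu$ forces $w\nu=\nu$ by \eqref{equation: dominance}. Then $w$ preserves the first $l$ positions, and summing them in \eqref{equation: BWB} gives $\sigma_1=0$, which is excluded.
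\end{proof}

\subsection{Removing torsion and comparing derived categories}

Let $C$ be a smooth projective curve.

\begin{definition}
The stack of \textbf{generic quotients} $\cQ(e)$ parametrizes generically surjective maps $\varphi:\cV\to Q$ on $C$. Here $\cV$ is a vector bundle of rank $a+b$, and $Q$ is a coherent sheaf of rank $b$ and degree $e$. Let $\cQ^+(e)$ be the open substack where $\varphi$ is surjective, and $\cQ^-(e)$ the open substack where $Q$ is locally free.
\end{definition}

Let $\cB(e)$ be the stack of triples $(\cV,L,s)$, where $L$ is a line bundle of degree $e$ and $s:\bigwedge^b\cV\to L$ is nonzero. The Pl\"ucker map $\bigwedge^b\cV\to\det Q$ defines a morphism $\cQ(e)\to\cB(e)$, as in Drinfeld's compactification of spaces of maps. This morphism will take the place of a good moduli space.

Let $\cT_l(C)$ be the stack of sheaves of length $l$ on $C$. Let $\cH_l(C)$ parametrize generic quotients with a subsheaf $T'\subseteq Q$ of length $l$. As in \eqref{equation: Hall}, we have maps
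\begin{equation}\label{equation: global Hall}
\cQ(e)\xleftarrow{\ p\ }\cH_l(C)\xrightarrow{\ q\ }\cT_l(C)\times\cQ(e-l)\xrightarrow{\ c\ }C^{(l)}\times\cQ(e-l),
\end{equation}
together with a direct sum map $\iota_l$ and a line bundle $\det H^0(T')$. These are maps over $\cB(e)$, where the last stack maps to $\cB(e)$ by multiplying $s$ by the equation of the divisor.

\begin{lemma}\label{lemma: charts}
The stack $\cB(e)$ has a smooth cover by affine schemes $U$ with the following property. There are an integer $k$, a smooth morphism of affine schemes $U_0\to\A^k$, and an isomorphism
\[
\cQ(e)\times_{\cB(e)}U\cong\cY_k\times_{\A^k}U_0,
\]
under which the projection to $U$ factors through a closed immersion $N_k\times_{\A^k}U_0\to U$. The isomorphism identifies the open substacks marked $\pm$, the diagrams \eqref{equation: Hall} and \eqref{equation: global Hall}, the maps $\iota_l$, and the line bundles $\det V'$ and $\det H^0(T')$.

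In particular, $\cQ(e)\to\cB(e)$ is universally closed.
\end{lemma}

\begin{proof}
Let $\widetilde\cB$ parametrize points of $\cB(e)$ with a rank $b$ subbundle $\cV_2\subseteq\cV$ satisfying two conditions: $s$ is nonzero on $\det\cV_2$, and $\Ext^1(\cV_2,\cV_1)=0$, where $\cV_1=\cV/\cV_2$. The second condition makes $\widetilde\cB\to\cB(e)$ smooth. It is surjective, because for a point $y\in C$ and $t\gg0$ a general map $\cO(-ty)^b\to\cV$ gives such a subbundle. Let $D$ be the divisor of $s|_{\det\cV_2}$. On the part of $\widetilde\cB$ where $\deg D=k$, we get a morphism
\begin{equation}\label{equation: affine}
\widetilde\cB\to\Bun_a(C)\times\Bun_b(C)\times C^{(k)}.
\end{equation}

This morphism is affine. By Cramer's rule, the restriction of $s$ to the image of $\bigwedge^{b-1}\cV_2\otimes\cV$ is the same as a map $\psi:\cV\to\cV_2(D)$ extending the inclusion of $\cV_2$. An extension $\cV$ of $\cV_1$ by $\cV_2$, together with such a $\psi$, is the same as a map $\overline\psi:\cV_1\to\cV_2(D)|_D$. These maps form a vector bundle. The rest of $s$ is a homomorphism of vector bundles with a prescribed restriction, and is parametrized by an affine scheme over this vector bundle. (The target of \eqref{equation: affine} is understood to be the open substack where $\Ext^1(\cV_2,\cV_1)=0$.)

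At a point of $\cQ(e)\times_{\cB(e)}\widetilde\cB$, the map $\cV_2\to Q$ is injective. Its cokernel $T$ has length $k$ and divisor $D$, so it is an $\cO_D$-module. We obtain
\[
\alpha\in\Hom(\cV_1,T),\qquad \beta\in\Ext^1(T,\cV_2)=\Hom(T,\cV_2(D)|_D).
\]
Conversely, pulling back the extension $\cV_2\to\cV_2(D)\to\cV_2(D)|_D$ along $\beta$, and then along $\alpha$, recovers $Q$, $\cV$ and $\varphi$. These constructions work in families. So the fiber product is the stack of tuples $(\cV_1,\cV_2,T,\alpha,\beta)$, and $\overline\psi=\beta\alpha$. Moreover $\op{coker}\varphi=\op{coker}\alpha$, and finite length subsheaves of $Q$ correspond to subsheaves of $T$ killed by $\beta$, compatibly with quotients and direct sums.

Locally on $C^{(k)}$, choose a rational function $x$ on $C$ that is \'etale along $D$ and embeds $D$ in $\A^1$. It induces an \'etale map from an open subset of $C^{(k)}$ to $\A^k$. Cover the target of \eqref{equation: affine} by smooth affine charts $U_0$ on which we have such an $x$, as well as trivializations of $\cV_1|_D$ and $\cV_2|_D$. Let $U$ be the pullback of $\widetilde\cB$ to $U_0$. Over $U_0$, the sheaf $T$ is the same as the vector space $V=H^0(T)$ with the endomorphism $x$. The map $\alpha$ becomes an element of $\Hom(A,V)$. Taking residues against $dx$ turns $\beta$ into an element of $\Hom(V,B)$. This gives the isomorphism and all the compatibilities.

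Finally, $\C[N_k]$ is generated by the traces of the powers of $x$ and the entries of the matrices $\beta x^i\alpha$ \cite{LBP}. The former are functions of $D$, and the latter are the residues of $x^i\overline\psi\,dx$. So they are all functions on $U$, which gives the closed immersion.
\end{proof}

\begin{theorem}\label{theorem: wall crossing}
Let $\cB'\to\cB(e)$ be a morphism from a derived algebraic stack, and denote base change along it by a subscript. Assume that $(C^{(l)}\times\cQ(e-l))_{\cB'}$ is empty for $l\gg0$. Then there is a semi-orthogonal decomposition
\[
\Perf\cQ^+(e)_{\cB'}=\Big\langle\Perf\big(C^{(l_1)}\times\dots\times C^{(l_{a-b})}\times\cQ^-(e-\textstyle\sum l_i)\big)_{\cB'}\Big\rangle,
\]
indexed by the tuples $(l_1,\ldots,l_{a-b})$ of non-negative integers in decreasing lexicographic order.
\end{theorem}

\begin{proof}
For $v-u+1\geq b$, let $\W[u,v]\subseteq\Perf\cQ(e)_{\cB'}$ consist of the $E$ such that $\iota_1^*E$ has weights in $[u,v]$. This condition is local on $\cB'$.

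Call a map from a derived affine scheme to $\cB'$ \emph{small} if its composite to $\cB(e)$ lifts to one of the schemes $U$ of Lemma~\ref{lemma: charts}. The small maps form a covering sieve. Over a small map we are in the setting of the previous subsection, and Lemma~\ref{lemma: intrinsic} shows that the two definitions of $\W[u,v]$ agree. Taking the limit of Lemma~\ref{lemma: equivalences} over all small maps, we find that restriction gives equivalences
\begin{equation}\label{equation: global windows}
\W[0,a-1]\cong\Perf\cQ^+(e)_{\cB'},\qquad\W[a-b,a-1]\cong\Perf\cQ^-(e)_{\cB'}.
\end{equation}

Now let $v-u\geq b$, and define $\Upsilon_l$ and $\tau_l$ by the same formulas as before, using \eqref{equation: global Hall}. They commute with base change. The map \eqref{equation: adjoint} is globally defined and locally invertible, so the adjunction of Lemma~\ref{lemma: adjoint} holds globally. The assertions of Lemma~\ref{lemma: local SOD} about $\Upsilon_lF$ and $\tau_{l'}\Upsilon_lF$ are local as well. Hence the $\Upsilon_l$ embed the categories $\W[u+1,v]$ of $(C^{(l)}\times\cQ(e-l))_{\cB'}$ into $\W[u,v]$, with semi-orthogonal images.

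These images generate. Given $0\neq E\in\W[u,v]$, there is by assumption a largest $l$ with $\tau_lE\neq0$. By the observation after Lemma~\ref{lemma: local SOD}, we have $\tau_lE\in\W[u+1,v]$. The cone of the unit $E\to\Upsilon_l\tau_lE$ is killed by $\tau_{l'}$ for all $l'\geq l$. Since $\tau_0$ is the identity, induction on $l$ gives
\[
\W[u,v]=\big\langle\ldots,\Upsilon_2\W[u+1,v],\ \Upsilon_1\W[u+1,v],\ \W[u+1,v]\big\rangle.
\]

The stack $(C^{(l)}\times\cQ(e-l))_{\cB'}$ is the base change of $\cQ(e-l)$ along $(C^{(l)}\times\cB(e-l))_{\cB'}\to\cB(e-l)$, and it satisfies the same finiteness assumption. So we may apply this step repeatedly, with $v=a-1$ and $u=0,\ldots,a-b-1$. Then \eqref{equation: global windows} identifies the category we start from and the pieces we end with.
\end{proof}

\section{Sheaves on ruled surfaces}\label{section: surfaces}

\subsection{Basics}

Let $C_0$ and $C_1$ be smooth projective curves. A \textbf{bimodule of rank two} is a coherent sheaf $\cE$ on $C_0\times C_1$ whose support is finite over each factor and whose two direct images are locally free of rank two. As an integral kernel it defines an exact functor $\Phi_0$ from sheaves on $C_0$ to sheaves on $C_1$. Both adjoints of such a functor are again defined by bimodules of rank two \cite{VdB}. We obtain exact functors $\Phi_m$ from sheaves on $C_m$ to sheaves on $C_{m+1}$, with $\Phi_m$ left adjoint to $\Phi_{m+1}$. They preserve vector bundles, double ranks and lengths, and commute with restriction to the generic points.

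The ruled surface $S$ attached to $\cE$ enters only through its derived category $\cD$, which has the following description \cite{Rai}. The reader may take it as the definition. An object $E$ of $\cD$ is a pair of perfect complexes $G_{-1}$ on $C_{-1}$ and $G_0$ on $C_0$, together with a morphism $G_{-1}\to\Phi_0G_0$. Define $G_1,G_2,\ldots$ inductively by exact triangles
\begin{equation}\label{equation: Euler}
G_{m-1}\to\Phi_mG_m\to G_{m+1},
\end{equation}
where the next map $G_m\to\Phi_{m+1}G_{m+1}$ is obtained by adjunction. Each step is reversible. So for every $m\geq0$, and in families, $\cD$ is equivalent to the dg category of triples $(G_{m-1},G_m,G_{m-1}\to\Phi_mG_m)$. In particular, $\RHom(E,E)$ is the fiber of
\begin{equation}\label{equation: RHom}
\RHom(G_{m-1},G_{m-1})\oplus\RHom(G_m,G_m)\to\RHom(G_{m-1},\Phi_mG_m).
\end{equation}

In the commutative case, $\cE$ is a vector bundle on the diagonal of $C\times C$, and $\pi:S=\mathbb P(\cE)\to C$ satisfies $\pi_*\cO(1)=\cE$. Then $\cD=\Db(S)$ by Orlov's projective bundle theorem \cite{Orl}. We have $G_m=\mathbf R\pi_*E(m)\otimes(\det\cE)^{-\lfloor m/2\rfloor}$, and \eqref{equation: Euler} comes from the Euler sequence.

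\begin{definition}\label{definition: moduli}
An object $E$ is \textbf{generically trivial of rank $r$} if, at the generic points, $G_{-1}$ vanishes and $G_0$ is an $r$-dimensional vector space in degree zero. For such an object set
\[
n(E)=-\chi(G_{-1}),\qquad d(E)=\deg G_0+n(E).
\]
For $m\geq0$, let $\cX_m(r,d,n)$ be the stack of generically trivial objects with invariants $(r,d,n)$ such that $G_{m-1}$ and $G_m$ are vector bundles. Let $\cM(r,d,n)$ be the stack of objects that lie in $\cX_m(r,d,n)$ for all $m\gg0$. We call these objects \textbf{torsion-free sheaves}.
\end{definition}

Generic triviality is an open condition in families, so $\cX_m(r,d,n)$ is an algebraic stack, locally of finite type. We will see in Lemma~\ref{lemma: ends} that $\cM(r,d,n)=\cX_n(r,d,n)$.

\begin{lemma}
If $S$ is commutative, then $\cM(r,d,n)$ is the stack of torsion-free sheaves of rank $r$ that are trivial on the generic fiber, with $c_1$ numerically equal to $d$ fibers and $c_2=n$.
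\end{lemma}

\begin{proof}
The invariants match by Riemann--Roch. If $E$ is torsion-free and $m\gg0$, then $R^1\pi_*E(m)=0$ and $\pi_*E(m)$ is locally free.

Conversely, let $E\in\cX_m$. Then $E$ is the cone of a map between vector bundles on $S$, namely twists of $\pi^*G_{m-1}$ and $\pi^*G_m$. This map is injective on the generic fiber, so $E$ is a sheaf. Its torsion is supported on fibers. If the torsion were nonzero, it would give torsion in $\pi_*E(m)$ for $m\gg0$. So the two open substacks of the stack of coherent sheaves have the same points.
\end{proof}

\begin{lemma}\label{lemma: ranks}
If $E$ is generically trivial of rank $r$, then for every $m\geq-1$ the complex $G_m$ is generically a vector space of dimension $r(m+1)$ in degree zero.
\end{lemma}

\begin{proof}
We work over the function fields and use induction on $m$. There $E$ is a sum of $r$ copies of the object with $G_{-1}=0$ and $\dim G_0=1$, so we may take $r=1$. This object is indecomposable. A kernel of $G_{m-1}\to\Phi_mG_m$ would split off as a direct summand of the $m$-th triple. Since $G_m\neq0$, the kernel vanishes, and \eqref{equation: Euler} gives the claim for $G_{m+1}$.
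\end{proof}

\begin{lemma}\label{lemma: smooth}
For $E\in\cX_m(r,d,n)$ we have $\Ext^i(E,E)=0$ for $i\geq2$. Thus $\cX_m(r,d,n)$ is smooth and coincides with the derived moduli stack of these objects.
\end{lemma}

\begin{proof}
By \eqref{equation: RHom}, we must show that
\begin{equation}\label{equation: H1}
\Ext^1(G_{m-1},G_{m-1})\oplus\Ext^1(G_m,G_m)\to\Ext^1(G_{m-1},\Phi_mG_m)
\end{equation}
is onto. In the noncommutative case this map does not come from a map of coherent sheaves on one curve, so we use adeles.

For each curve, let $K$ be the function field, $\widehat{\cO}$ the product of the completed local rings, and $\mathbf A$ the ring of adeles. A vector bundle $G$ has the flasque resolution
\[
0\to G\to G\otimes(K\oplus\widehat\cO)\to G\otimes\mathbf A\to0.
\]
So for vector bundles, $\Ext^1(G',G)$ is a quotient of $\Hom_{\mathbf A}(G'\otimes\mathbf A,G\otimes\mathbf A)$.

The support of a bimodule of rank two is a curve that is finite over both base curves. Its total ring of fractions, its completions and its adeles can therefore be computed by base change from either one. Hence $\Phi_m$ carries the resolution of $G$ to the resolution of $\Phi_mG$, and the functors $\Phi_m$ and their adjunctions extend to $\mathbf A$-modules. It therefore suffices to show that
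\[
\End(G_{m-1}\otimes\mathbf A)\oplus\End(G_m\otimes\mathbf A)\to\Hom(G_{m-1}\otimes\mathbf A,\Phi_mG_m\otimes\mathbf A)
\]
is onto.

Its cokernel is $\Ext^1(E\otimes\mathbf A,E\otimes\mathbf A)$ in the category of triples of complexes of $\mathbf A$-modules. The reflections \eqref{equation: Euler} are equivalences there too, so we may compute this group with $m=0$. Since $\mathbf A$ is a $K$-algebra and $E$ is generically trivial, the triple is then $(0,\mathbf A^r,0)$, which has no self-extensions.
\end{proof}

\subsection{Sheaves of arbitrary rank}

Fix $r\geq1$ and $m\geq0$. We apply Section~\ref{section: general} to the curve $C_{m+1}=C_{m-1}$, with
\[
a=r(m+2),\qquad b=rm.
\]

\begin{definition}
Let $\mathcal Z_m(r,d,n)$ be the stack of generically trivial objects with invariants $(r,d,n)$ such that $G_m$ is a vector bundle and the derived dual $Q=G_{m-1}^\vee$ is a sheaf.
\end{definition}

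Put $\cV=(\Phi_mG_m)^\vee$, a vector bundle of rank $a+b$. Dualizing \eqref{equation: Euler} gives an exact triangle
\begin{equation}\label{equation: dual}
G_{m+1}^\vee\to\cV\xrightarrow{\ \varphi\ }Q.
\end{equation}
By Lemma~\ref{lemma: ranks}, $\varphi$ is a generic quotient of rank $b$.

\begin{lemma}\label{lemma: sides}
\begin{enumerate}
\item The locus in $\mathcal Z_m(r,d,n)$ where $Q$ is locally free is $\cX_m(r,d,n)$. The locus where $\varphi$ is surjective is $\cX_{m+1}(r,d,n)$.
\item Keep $G_m$ fixed, and replace $Q$ either by its quotient by a subsheaf of length $l$, or by a subsheaf of colength $l$ containing the image of $\varphi$. The result lies in $\mathcal Z_m(r,d-l,n-(m+1)l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of \emph{a)} is the definition. If $\varphi$ is surjective, then $G_{m+1}^\vee=\ker\varphi$ is a vector bundle. Conversely, if $G_m$ and $G_{m+1}$ are vector bundles, then the first map in \eqref{equation: dual} is injective by Lemma~\ref{lemma: ranks}. So $Q$ is a sheaf and $\varphi$ is surjective.

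In \emph{b)} nothing changes at the generic points. The classes of the two objects differ by that of an object whose complexes $G_j$ all have finite length, with $G_m=0$ and $\chi(G_{m-1})=-l$. Since the functors $\Phi_j$ double lengths, \eqref{equation: Euler} gives $\chi(G_j)=(j-m)l$ for all $j$. So $n$ drops by $(m+1)l$, and $d$ drops by $-ml+(m+1)l=l$.
\end{proof}

\begin{lemma}\label{lemma: ends}
\begin{enumerate}
\item We have $\cX_0(r,d,0)=\Bun_{r,d}(C_0)$, and $\cX_0(r,d,n)$ is empty for $n\neq0$.
\item The stacks $\cX_m(r,d,n)$ and $\mathcal Z_m(r,d,n)$ are empty for $n<0$.
\item We have $\cX_m(r,d,n)=\cM(r,d,n)$ for $m\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cX_0$, the complex $G_{-1}$ is a vector bundle of rank zero. This gives \emph{a)}.

Dividing $Q$ by its torsion takes a point of $\mathcal Z_m$ to a point of $\cX_m$ without increasing $n$. Since $\cX_{m+1}\subseteq\mathcal Z_m$, part \emph{b)} follows from \emph{a)} by induction on $m$.

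If $m\geq n$, then \emph{b)} and Lemma~\ref{lemma: sides} show that, on $\mathcal Z_m(r,d,n)$, the sheaf $Q$ has no torsion and $\varphi$ has no cokernel. So $\cX_m=\mathcal Z_m=\cX_{m+1}$, which gives \emph{c)}.
\end{proof}

\begin{proposition}\label{proposition: one wall}
For every smooth variety $P$, the category $\Perf(P\times\cX_{m+1}(r,d,n))$ has a semi-orthogonal decomposition with pieces
\[
\Perf\Big(P\times\prod_{i=1}^{2r}C_{m+1}^{(l_i)}\times\cX_m\big(r,d-l,n-(m+1)l\big)\Big),\qquad l=\sum_il_i.
\]
They are indexed by the tuples $(l_1,\ldots,l_{2r})$ of non-negative integers in decreasing lexicographic order.
\end{proposition}

\begin{proof}
The invariants $(r,d,n)$ determine the degrees $e$ of $Q$ and $e'$ of $G_m$, and conversely. Form the derived fiber product
\[
\cB_m=\cB(e)\times_{\Bun_{a+b}(C_{m+1})}\Bun_{r(m+1),e'}(C_m)
\]
along $G\mapsto(\Phi_mG)^\vee$. A point of $\cQ(e)_{\cB_m}$ is a bundle $G_m$ with a generic quotient $(\Phi_mG_m)^\vee\to Q$. This is the same as an object of $\cD$ with $G_{m-1}=Q^\vee$. The generically trivial objects form an open substack, whose points are those of $\mathcal Z_m(r,d,n)$.

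Generic triviality depends only on $G_m$ and the generic kernel of $\varphi$, and the Pl\"ucker map determines this kernel. So the complementary closed set is a union of fibers of $\cQ(e)_{\cB_m}\to\cB_m$. Its image is closed by Lemma~\ref{lemma: charts}. Let $\cB'\subseteq\cB_m$ be the complement of this image. By Lemma~\ref{lemma: sides}, the stack $(C_{m+1}^{(l)}\times\cQ(e-l))_{\cB'}$ has classical truncation
\[
C_{m+1}^{(l)}\times\mathcal Z_m(r,d-l,n-(m+1)l).
\]
It is empty for $l\gg0$ by Lemma~\ref{lemma: ends}.

It remains to identify the derived structures on the two open substacks. The stack $\cQ^-$ parametrizes generically surjective maps of vector bundles $\cV\to Q$. Its deformations are governed by the complex
\[
\mathcal End(\cV)\oplus\mathcal End(Q)\to\mathcal Hom(\cV,Q),
\]
placed in degrees $0$ and $1$. The cokernel is torsion, so the second hypercohomology vanishes. Thus $\cQ^-$ equals the derived moduli stack of such maps. In the same way, $\cQ^+$ equals the derived moduli stack of generically injective maps of vector bundles $\ker\varphi\to\cV$. Their base changes along $G\mapsto(\Phi_mG)^\vee$ are therefore derived moduli stacks of objects of $\cD$, written as $m$-th and $(m+1)$-st triples. By Lemmas~\ref{lemma: smooth} and~\ref{lemma: sides}, their generically trivial loci are the smooth stacks $\cX_m$ and $\cX_{m+1}$.

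Now apply Theorem~\ref{theorem: wall crossing} to $P\times\cB'\to\cB(e)$, noting that $a-b=2r$.
\end{proof}

\begin{theorem}\label{theorem: main}
Let $S$ be the ruled surface attached to a bimodule of rank two, and let $r\geq1$, $d\in\mathbb Z$ and $n\geq0$. The stack $\cM(r,d,n)$ is smooth, and there is a semi-orthogonal decomposition
\[
\Perf\cM(r,d,n)=\Big\langle \Perf\Big(\Bun_{r,d-|\mathbf k|}(C_0)\times\prod_{j=1}^{n}\prod_{i=1}^{2r}C_j^{(k_{ij})}\Big)\Big\rangle_{\sum jk_{ij}=n}.
\]
The pieces appear in decreasing lexicographic order of the sequences
\[
(k_{1,n},\ldots,k_{2r,n},\ k_{1,n-1},\ldots,k_{2r,n-1},\ \ldots,\ k_{1,1},\ldots,k_{2r,1}).
\]
\end{theorem}

\begin{proof}
We have $\cM(r,d,n)=\cX_n(r,d,n)$ by Lemma~\ref{lemma: ends}, and this is smooth by Lemma~\ref{lemma: smooth}. Apply Proposition~\ref{proposition: one wall} for $m=n-1,\ldots,0$. At each step take $P$ to be the product of the symmetric powers already obtained, and set $k_{i,m+1}=l_i$. The last factor of each resulting piece is $\cX_0(r,d-|\mathbf k|,n-\sum jk_{ij})$, which is described by Lemma~\ref{lemma: ends}.
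\end{proof}

Now let $r=1$. The endomorphism algebra of an object of $\cX_m(1,d,n)$ is finite-dimensional and embeds in the function field of $C_0$, so it is $\C$. The stack $\cX_m(1,d,n)$ is of finite type, by induction on $m$. Indeed, $\cX_{m+1}\subseteq\mathcal Z_m$, and every point of $\mathcal Z_m$ is obtained from one of finitely many stacks $\cX_m(1,d-l,n-(m+1)l)$ by adding to $Q$ a sheaf of length $l$. Hence $\cM(1,d,n)$ is a $\Gm$-gerbe over a smooth algebraic space of finite type, which we call $M(d,n)$. We will not need its projectivity.

\begin{corollary}\label{corollary: Hilb}
There is a semi-orthogonal decomposition
\[
\Db(M(d,n))=\Big\langle \Db\Big(\op{Pic}^{d-|\mathbf k|}(C_0)\times\prod_{j=1}^n C_j^{(k_{1j})}\times C_j^{(k_{2j})}\Big)\Big\rangle_{\sum j(k_{1j}+k_{2j})=n}.
\]
If $C_0\cong C_1\cong\mathbb P^1$, then $M(d,n)$ has a full exceptional collection, whose length is the coefficient of $t^n$ in $\prod_{j\geq1}(1-t^j)^{-4}$.
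\end{corollary}

\begin{proof}
Each category in Theorem~\ref{theorem: main} is the orthogonal sum of its weight subcategories for the scalar automorphisms of objects of $\cD$. The embeddings are composites of three kinds of functors: pullbacks and direct images along maps compatible with scalars, twists by the line bundles $(\det H^0(T'))^u$, and restriction equivalences or their inverses. So each embedding shifts weights by a constant, and the decomposition restricts to the part of weight zero, which is $\Db(M(d,n))$.

Since $\Bun_{1,d'}(C_0)\cong\op{Pic}^{d'}(C_0)\times B\Gm$, every weight subcategory of a piece is the derived category of the stated variety.

When both curves are rational, these varieties are products of projective spaces $(\mathbb P^1)^{(k)}=\mathbb P^k$, so they have full exceptional collections. Each pair $(i,j)$ contributes the factor $\sum_k(k+1)t^{jk}=(1-t^j)^{-2}$ to the generating series of lengths.
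\end{proof}

\begin{remark}
The wall with $m=j-1$ has $b=rj-r$ and $a=rj+r$. The $2r$ integers from $b$ to $a-1$ are exactly the exponents of $\mathbb L$ in the $j$-th factor of \eqref{equation: Mozgovoy}.
\end{remark}

\subsection{An example}

Take $C_0=C_1=\mathbb P^1$, and let $\cE$ be any line bundle on any smooth curve of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. Then $S$ is a noncommutative Hirzebruch surface of elliptic type. Consider its Hilbert scheme of two points, so $r=1$ and $n=2$. There are two walls.

The stack $\cX_0$ is empty. At the first wall $(a,b)=(2,0)$. After rigidification, $\cX_1$ is the Quot scheme of length two quotients of a rank two bundle on $\mathbb P^1$. Its pieces are $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ and $\mathbb P^2$.

At the second wall $(a,b)=(3,1)$, and each point of torsion costs $2$ in $n$. The only new pieces have $(l_1,l_2)=(1,0)$ or $(0,1)$, and each is a copy of $\mathbb P^1$. Altogether,
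\[
\Db(M(d,2))=\big\langle\Db(\mathbb P^1),\ \Db(\mathbb P^1),\ \Db(\mathbb P^2),\ \Db(\mathbb P^1\times\mathbb P^1),\ \Db(\mathbb P^2)\big\rangle,
\]
which gives a full exceptional collection of length $14$.

For comparison, take a commutative ruled surface over a curve $C$ of any genus, with $r=2$ and $n=2$. The same two walls decompose $\Perf\cM(2,d,2)$ into four copies of $\Perf(C\times\Bun_{2,d-1})$, four copies of $\Perf(C^{(2)}\times\Bun_{2,d-2})$, and six copies of $\Perf(C\times C\times\Bun_{2,d-2})$.

\end{document}
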